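\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}^{+}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rb}{\bar\rho}
\newcommand{\Imc}{\operatorname{Im}}
\newcommand{\Rec}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Za}{Z_{\mathrm a}}
\newcommand{\Dw}{D_{\mathrm w}}
\newcommand{\ha}{h_{\mathrm a}}
\newcommand{\hw}{h_{\mathrm w}}
\newcommand{\rhow}{\rho_{\mathrm w}}
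\newcommand{\qw}{q_{\mathrm w}}
\newcommand{\Lop}{\mathbb{L}_k}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\FF}{\mathbb{F}}

\title{\bfseries A Short Proof of the Compressible Miles Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Li's theorem that a neutrally stratified compressible wind destabilizes a gravity--capillary wave when the air--water density ratio $\eps$ is small and the specific vorticity decreases with height at the critical level.
One explicit change of unknown turns the singular normal-mode equations into a $2\times2$ system whose coefficients are continuous on the whole air layer, for phase speeds up to and including the real axis.
Gr\"onwall's inequality then gives limiting absorption with a Lipschitz bound, the residue formula comes from the jump of a logarithm, and the unstable root is the fixed point of a contraction of a half-disc.

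We prove every part of the theorem, including the algebraic simplicity of the eigenvalue and the identification of the operator with the linearization of the free-boundary problem.
The argument improves the remainder in the expansion of the root from $O(\eps^2\log(1/\eps))$ to $O(\eps^2)$, and it needs subsonic flow only above the highest critical level.
It also covers non-monotone winds and the low-Mach limit.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

A water wave can draw energy from a sheared wind that blows over it.
Miles \cite{Miles} traced this transfer to the critical level, the height at which the wind moves at the speed of the wave.
For incompressible air he predicted growth when the wind profile $U(z)$ has negative curvature there.
B\"uhler, Shatah, Walsh, and Zeng \cite{BSWZ} proved the prediction.

Li \cite{Li} recently extended the result to a compressible atmosphere of constant entropy.
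Let $g$ be the gravitational acceleration, $a(z)$ the sound speed, and $\rb(z)$ the air density divided by its value at the interface.
In Li's criterion the role of the curvature is played by
\begin{equation}\label{eq:Q}
Q:=U''+\frac{g}{a^2}\,U'=\rb\Bigl(\frac{U'}{\rb}\Bigr)' .
\end{equation}

The main difficulty in both proofs is that the equations for a mode $e^{\im k(x-ct)}$ become singular at the critical level as $\Imc c\downarrow0$.
Both construct solutions near each critical level, estimate their limits, and join the pieces.
Here we remove the singularity before solving the equations.

\subsection{Main results}

The air occupies $0<z<\ha$ and the water, of density $\rhow$, occupies $-\hw<z<0$.
The surface tension is $\sigma\ge0$, and $\eps\rhow$ is the air density at the interface.
Without air, a wave of wavenumber $k>0$ has the speed
\begin{equation}\label{eq:ck}
c_k:=\Bigl[\Bigl(\frac gk+\frac{\sigma k}{\rhow}\Bigr)\tanh(k\hw)\Bigr]^{1/2}.
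\end{equation}
The hypotheses below are stated in \S\ref{subsec:hyp}.
The operator $\Lop$ and the air-side pressure response $\Za$ are defined in \S\ref{sec:linear}, and $\Za^+$ is the limit of $\Za$ from $\Imc c>0$.

\begin{theorem}\label{thm:headline}
Assume Hypothesis \ref{H1} and $U'>0$.
Let $k>0$ be such that $c_k=U(z_c)$ for some $z_c\in(0,\ha)$, and suppose that
\[
Q(z_c)<0,\qquad |U-c_k|\le a\quad\text{on }[z_c,\ha].
\]
Then there are $\eps_0,r_0>0$ such that the following hold for $0<\eps<\eps_0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set $\{|c-c_k|<r_0,\ \Imc c>0\}$ contains exactly one phase speed $c_\eps$ of a nontrivial normal mode.
The modes with this speed form a one-dimensional space, and they grow at the rate $k\Imc c_\eps>0$.
\item The root has the expansion
\begin{equation}\label{eq:expansion}
c_\eps=c_k+\eps c_1+O(\eps^2),\qquad
c_1:=\frac{\Za^+(k,c_k)}{2kc_k\coth(k\hw)},\qquad \Imc c_1>0 .
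\end{equation}
\item The number $-\im kc_\eps$ is an isolated, algebraically simple eigenvalue of the closed, densely defined operator $\Lop$.
\item Under Hypothesis \ref{H2}, $\Lop$ is the linearization of the nonlinear two-phase problem in the sense of Theorem~\ref{thm:operator}.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i)--(iii) are the case $m=1$ of Corollary~\ref{cor:sign}, and part (iv) is Theorem~\ref{thm:operator}.
\end{proof}

This contains \cite[Theorem~1.1]{Li}, which assumes $|U-c_k|<a$ on all of $[0,\ha]$ and has the remainder $O(\eps^2(1+\log(1/\eps)))$.
The same proof gives the results of \cite{Li} for several critical levels (Theorem~\ref{thm:main} and Corollary~\ref{cor:sign}) and for small Mach number (Theorem~\ref{thm:lowmach}).

\subsection{Methods and relation to prior work}

Put $V=U-c$.
The mass-weighted displacement $X$ of the air and its pressure perturbation per unit density $p$ satisfy
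\[
X'=\rb\,(V^{-2}-a^{-2})\,p,\qquad p'=k^2V^2X/\rb .
\]
We replace $X$ by $Y=X-\Lambda p$, where $\Lambda$ is an explicit approximate primitive of $\rb V^{-2}$.
This cancels the double pole.
The new terms contain $\Lambda$ only through $V\Lambda$, which is bounded.
Near the critical levels the new coefficients are polynomials in $V$ and $V\log V$.
Their $c$-derivatives are at worst logarithmic, hence integrable in $z$, and so the solution is Lipschitz in $c$.
This one estimate replaces the local fixed-point problems, the transfer matrices, and the moving coordinates of \cite[\S5 and Appendix~B]{Li}.
It also lets a scalar contraction replace the boundary version of Rouch\'e's theorem used there.

The ingredients have precedents.
The model, the variable $X$, the operator $\Lop$, and the function spaces are those of \cite{Li}.
The flux identity and the monotone quantity in \S\ref{sec:critical} are those of \cite{BSWZ,Li}, written in the variables $(X,p)$.
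Primitives of $V^{-2}$ appear in Heisenberg's long-wave solutions of Rayleigh's equation \cite{Heisenberg}.
The unknown $Y$ is a quasi-derivative of $p$, of the kind used to regularize singular Sturm--Liouville problems by Atkinson, Everitt, and Zettl \cite{AEZ} and in \cite{SS,GM}.
Our contribution is a choice of quasi-derivative that works uniformly as the singularity forms, together with the resulting Lipschitz bound.
For incompressible monotone flows, regularity in $c$ up to the real axis was studied by other means in \cite{LZ}, and applied to air over water in \cite{Liu}.
Lin \cite{Lin} found unstable channel modes by a contraction in the phase speed, and Kumar and O\.za\'nski \cite{KO} simplified that construction.
In their setting $U''$ vanishes at the critical level.
Our treatment of $\Lop$ condenses the elimination in \cite[Appendix~C]{Li} and uses Alinhac's good unknown \cite{Alinhac}.

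\subsection{Assumptions and scope}

As in \cite{Li}, the flow is inviscid and two-dimensional, the wavenumber is fixed, and instability means the existence of an eigenvalue with positive real part.
No result of \cite{Li} or \cite{BSWZ} is used in the proofs.
We rely only on textbook facts about linear differential equations, contractions, and Sobolev spaces.

\subsection{Outline}

Section~\ref{sec:model} states the model.
Section~\ref{sec:linear} obtains the dispersion relation and the resolvent from one calculation.
Section~\ref{sec:critical} removes the singularity, and Section~\ref{sec:instability} finds the unstable root.
Section~\ref{sec:lowmach} treats the low-Mach limit.
Appendix~\ref{app} identifies $\Lop$ with the derivative of the nonlinear problem.

\section{The two-phase equations and the base state}\label{sec:model}

\subsection{Equations of motion}

The variable $x$ ranges over a circle $\T$ whose length is a multiple of $2\pi/k$, and the interface is $z=\eta(x,t)$.
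The air has density $\rho_{\mathrm a}$, velocity $\mathbf u_{\mathrm a}=(u_{\mathrm a},w_{\mathrm a})$, entropy $S_{\mathrm a}$, and pressure $P(\rho_{\mathrm a},S_{\mathrm a})$.
The water has velocity $\mathbf u_{\mathrm w}=(u_{\mathrm w},w_{\mathrm w})$ and pressure $p_{\mathrm w}$.
In their respective domains they satisfy
\begin{equation}\label{eq:euler}
\begin{aligned}
\partial_t\rho_{\mathrm a}&=-\nabla\cdot(\rho_{\mathrm a}\mathbf u_{\mathrm a}),&
\partial_t\mathbf u_{\mathrm a}&=-\mathbf u_{\mathrm a}\cdot\nabla\mathbf u_{\mathrm a}-\rho_{\mathrm a}^{-1}\nabla P(\rho_{\mathrm a},S_{\mathrm a})-g\mathbf e_z,\\
\partial_tS_{\mathrm a}&=-\mathbf u_{\mathrm a}\cdot\nabla S_{\mathrm a},&
\partial_t\mathbf u_{\mathrm w}&=-\mathbf u_{\mathrm w}\cdot\nabla\mathbf u_{\mathrm w}-\rhow^{-1}\nabla p_{\mathrm w}-g\mathbf e_z,
\end{aligned}
\end{equation}
and $\nabla\cdot\mathbf u_{\mathrm w}=0$.
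We impose $w_{\mathrm a}=0$ at $z=\ha$ and $w_{\mathrm w}=0$ at $z=-\hw$.
On the interface,
\begin{equation}\label{eq:interface}
\eta_t=w_{\mathrm a}-u_{\mathrm a}\eta_x=w_{\mathrm w}-u_{\mathrm w}\eta_x,\qquad
p_{\mathrm w}-P(\rho_{\mathrm a},S_{\mathrm a})=\sigma\kappa(\eta),
\end{equation}
where $\kappa(\eta):=-\eta_{xx}(1+\eta_x^2)^{-3/2}$.

\subsection{The base state and the hypotheses}\label{subsec:hyp}

The base state has $\eta=0$, water at rest, $\mathbf u_{\mathrm a}=(U(z),0)$, $\rho_{\mathrm a}=\rho_0(z)$, and constant entropy $S_\ast$.
Its water pressure is $P(\rho_0(0),S_\ast)-\rhow gz$.
We write $a^2$ and $P_S$ for the derivatives $\partial_\rho P$ and $\partial_SP$ at $(\rho_0(z),S_\ast)$.
The state is steady exactly when $a^2\rho_0'=-g\rho_0$.

The density ratio is varied by taking $\rho_0=\eps\rhow\rb$ and $P(\rho,S)=\eps\rhow\bar P(\rho/(\eps\rhow),S)$, with $\rb$ and $\bar P$ fixed.
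Thus $U$, $\rb$, and $a$ do not depend on $\eps$.

\begin{enumerate}[label=\textup{(H\arabic*)}]
\item\label{H1} The wind satisfies $U\in C^4([0,\ha])$ and $U(0)=0$.
The functions $\rb,a\in C^3([0,\ha])$ are positive, with $\rb(0)=1$ and $\rb'=-g\rb/a^2$.
The function $P$ is $C^4$ near the curve $\{(\rho_0(z),S_\ast):0\le z\le\ha\}$.
\item\label{H2} The function $P$ is $C^5$, with $\partial_\rho P>0$, on an open set $\mathscr U\subset(0,\infty)\times\R$ containing that curve.
\end{enumerate}
Hypothesis \ref{H1} is in force throughout.
Hypothesis \ref{H2} is used only for the Fr\'echet derivative.

We call a real speed $c_r$ \emph{regular} if every solution of $U(z)=c_r$ lies in $(0,\ha)$ and has $U'(z)\ne0$.
There are then finitely many solutions $z_1<\dots<z_m$, the \emph{critical levels}.

\section{The linearized operator and the dispersion relation}\label{sec:linear}

\subsection{The operator at one wavenumber}\label{subsec:operator}

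Let $(r,u,w,s)$ be the perturbation of $(\rho_{\mathrm a},u_{\mathrm a},w_{\mathrm a},S_{\mathrm a})$.
Let $\mathbf v=(v_x,v_z)$, $\qw$, and $\zeta$ be those of $\mathbf u_{\mathrm w}$, $p_{\mathrm w}$, and $\eta$.
With $q:=a^2r+P_Ss$, the linearized evolution is
\begin{equation}\label{eq:lin}
\begin{aligned}
r_t&=-Ur_x-\rho_0'w-\rho_0(u_x+w_z),& s_t&=-Us_x,\\
u_t&=-Uu_x-U'w-q_x/\rho_0,& \mathbf v_t&=-\nabla\qw/\rhow,\\
w_t&=-Uw_x-(q_z+gr)/\rho_0,& \zeta_t&=w|_{z=0}.
\end{aligned}
\end{equation}
It is subject to the constraints
\begin{equation}\label{eq:con}
\begin{gathered}
\nabla\cdot\mathbf v=0,\qquad (w-v_z)|_{z=0}=0,\qquad w|_{z=\ha}=0,\qquad v_z|_{z=-\hw}=0,\\
(\qw-q)|_{z=0}-(\rhow-\rho_0(0))g\zeta+\sigma\zeta_{xx}=0 .
\end{gathered}
\end{equation}
Appendix~\ref{app} derives these equations.
A \emph{normal mode} is a solution whose dependence on $(x,t)$ is $e^{\im k(x-ct)}$.

Consider solutions proportional to $e^{\im kx}$, and use the same letters for their amplitudes.
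The divergence of the equation for $\mathbf v$ gives $\qw''=k^2\qw$, and its vertical component at the bottom gives $\qw'(-\hw)=0$.
Hence $\qw=\Pi\psi$ with $\psi(z):=\cosh k(z+\hw)/\cosh k\hw$, and the last constraint becomes
\begin{equation}\label{eq:Pi}
\Pi=q(0)+G_\sigma\zeta,\qquad G_\sigma:=(\rhow-\rho_0(0))g+\sigma k^2 .
\end{equation}
We take $\UU=(u,w,q,s,\mathbf v,\zeta)$ as the state, and set
\begin{align*}
\mathcal V_k&:=\{\mathbf v\in L^2(-\hw,0)^2:\ \im kv_x+v_z'=0,\ v_z(-\hw)=0\},\\
\mathcal H_k&:=L^2(0,\ha)^4\times\mathcal V_k\times\C,\\
\mathcal D(\Lop)&:=\{\UU\in\mathcal H_k:\ w,q\in H^1,\ w(\ha)=0,\ w(0)=v_z(0)\}.
\end{align*}
On $\mathcal V_k$ the $L^2$ norm of $\mathbf v$ is equivalent to the $H^1$ norm of $v_z$, so $v_z(0)$ is a bounded functional.
Since $a^2\rho_0'=-g\rho_0$, the evolution reads $\UU_t=\Lop\UU$, where
\begin{equation}\label{eq:L}
\Lop\UU:=\begin{pmatrix}
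-\im kUu-U'w-\im kq/\rho_0\\
-\im kUw-\bigl(q'+g(q-P_Ss)/a^2\bigr)/\rho_0\\
-\im kUq+\rho_0gw-\rho_0a^2(\im ku+w')\\
-\im kUs\\
-\Pi\,(\im k\psi,\psi')/\rhow\\
v_z(0)
\end{pmatrix}
\end{equation}
and $\Pi$ is given by Equation~\eqref{eq:Pi}.
The normal modes of speed $c$ are therefore the eigenvectors of $\Lop$ with eigenvalue $-\im kc$.

Let $\mathfrak D_k$ be the space of amplitudes $(r,u,w,s,\mathbf v,\qw,\zeta)$ whose function components lie in $H^3$, which satisfy Equation~\eqref{eq:con}, and for which $\qw''=k^2\qw$ and $\qw'(-\hw)=0$.
The next theorem is proved in Appendix~\ref{app}.

\begin{theorem}\label{thm:operator}
Let $k,\eps>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The operator $\Lop$ is closed and densely defined.
After $r$ is replaced by $q$ and $\qw$ is eliminated, it is the graph closure of the evolution in Equation~\eqref{eq:lin} on $\mathfrak D_k$.
\item Assume Hypothesis \ref{H2}.
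The residual $\mathcal N:\mathcal O\subset\mathbb X\to\mathbb Y$ of the nonlinear problem on fixed domains, defined in \S\ref{subsec:flat}, is continuously Fr\'echet differentiable.
In terms of the good unknown, its derivative at the base state is the system in Equations~\eqref{eq:lin} and \eqref{eq:con}.
\end{enumerate}
\end{theorem}

\subsection{The dispersion relation and the resolvent}

For $\Imc c\ne0$ the function $V:=U-c$ has no zero.
Let $(X,p)(z;c)$ be the solution of
\begin{equation}\label{eq:Xp}
X'=\rb\Bigl(\frac1{V^2}-\frac1{a^2}\Bigr)p,\qquad
p'=\frac{k^2V^2}{\rb}\,X,\qquad (X,p)(\ha)=(0,1).
\end{equation}
It is holomorphic in $c$ and independent of $\eps$.
Define
\begin{equation}\label{eq:Delta}
\begin{gathered}
\Dw(k,c):=kc^2\coth(k\hw)-g-\sigma k^2/\rhow=k\coth(k\hw)(c^2-c_k^2),\\
\Delta(c):=\bigl(\Dw(k,c)+\eps g\bigr)X(0;c)-\eps\,p(0;c),\qquad
\Za(k,c):=\frac{p(0;c)}{X(0;c)}-g .
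\end{gathered}
\end{equation}
The pressure response $\Za$ is defined where $X(0;c)\ne0$.
There $\Delta=X(0;c)(\Dw-\eps\Za)$, so $\Delta=0$ is the dispersion relation $\Dw=\eps\Za$.

\begin{proposition}\label{prop:spectrum}
Let $\Imc c\ne0$ and $\lambda=-\im kc$.
Then $\lambda$ is an eigenvalue of $\Lop$ if and only if $\Delta(c)=0$, and its eigenspace is one-dimensional.
If $c$ is a simple zero of $\Delta$, the eigenvalue is isolated and algebraically simple.
\end{proposition}

\begin{proof}
Given $\FF=(F_u,F_w,F_q,F_s,\mathbf F_v,F_\zeta)\in\mathcal H_k$, we solve $(\lambda-\Lop)\UU=\FF$ for $\UU\in\mathcal D(\Lop)$.
We treat $\Pi$ as an extra unknown and impose Equation~\eqref{eq:Pi} last.

Write $w=\im kV\tilde X/\rb$ and $q=\rho_0\tilde p$.
The rows for $s$ and $u$ give
\[
s=\frac{F_s}{\im kV},\qquad \im ku=\frac{F_u-U'w-\im k\tilde p}{V}.
\]
Hydrostatic balance gives $w'-U'w/V-gw/a^2=\im kV\tilde X'/\rb$ and $q'+gq/a^2=\rho_0\tilde p'$.
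The rows for $q$ and $w$ therefore become
\[
\tilde X'=\rb\Bigl(\frac1{V^2}-\frac1{a^2}\Bigr)\tilde p+\frac{\rb}{\im kV}\Bigl(\frac{F_q}{\rho_0a^2}-\frac{F_u}{V}\Bigr),
\qquad
\tilde p'=\frac{k^2V^2}{\rb}\tilde X+F_w+\frac{gP_Ss}{\rho_0a^2}.
\]
The top condition is $\tilde X(\ha)=0$, and each value $\mu=\tilde p(\ha)\in\C$ determines exactly one $H^1$ solution.
The two remaining rows and the condition $v_z(0)=w(0)$ are equivalent to
\[
\Pi=\frac{\rhow\coth(k\hw)}{k}\bigl(F_{v,z}(0)-\lambda w(0)\bigr),\qquad
\mathbf v=\frac{\mathbf F_v-\Pi(\im k\psi,\psi')/\rhow}{\lambda},\qquad
\zeta=\frac{w(0)+F_\zeta}{\lambda}.
\]
All the unknowns are now linear in $(\FF,\mu)$.
For $\FF=0$ and $\mu=1$ we have $(\tilde X,\tilde p)=(X,p)$ and $w(0)=\lambda X(0)$.
Thus $\zeta=X(0)$, $\Pi=\rhow kc^2\coth(k\hw)X(0)$, and $q(0)=\eps\rhow p(0)$, so that $\Pi-q(0)-G_\sigma\zeta=\rhow\Delta(c)$.
Consequently the full problem, with Equation~\eqref{eq:Pi}, is equivalent to
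\[
\UU=R(c)\FF+\mu\,\mathbb E(c),\qquad \mu\,\Delta(c)=\ell(c)\FF .
\]
Here $\mathbb E(c)$ is a nonzero vector, $R(c)$ is a bounded operator on $\mathcal H_k$, and $\ell(c)$ is a bounded functional.
By variation of constants, all three are holomorphic for $\Imc c\ne0$.

Taking $\FF=0$ proves the assertion about eigenvalues and eigenspaces.
Where $\Delta(c)\ne0$ we obtain
\[
(\lambda-\Lop)^{-1}\FF=R(c)\FF+\frac{\ell(c)\FF}{\Delta(c)}\,\mathbb E(c).
\]
At a simple zero of $\Delta$, the resolvent thus exists in a punctured neighborhood and has a residue of rank at most one.
This residue is the Riesz projection \cite[Ch.~III, \S6.5]{Kato}.
It fixes the eigenvector, so its rank is one.
\end{proof}

\section{Limiting absorption by a change of unknown}\label{sec:critical}

Fix a regular speed $c_r$, and write $\D_r:=\{c:|c-c_r|\le r,\ \Imc c\ge0\}$.
For $\Imc c\ge0$ we have $\Imc V\le0$, and we use the branch of $\log V$ with argument in $[-\pi,0]$.
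The function $V\log V$ is continuous on the closed lower half-plane, with the value $0$ at $V=0$.
Constants $C$ do not depend on $z$ or $c$.

\subsection{Removal of the singularity}

Let $I\subset(0,\ha)$ be a union of closed intervals, one centered at each critical level, on which $U'\ne0$.
Choose $r_1>0$ with $|U-c_r|\ge2r_1$ outside $I$.
Choose also a real function $\theta\in C^3$, compactly supported in $(0,\ha)$, with $\theta=1/U'$ on $I$.
Set
\begin{equation}\label{eq:Lambda}
b_0:=\theta\rb,\qquad b_1:=\theta b_0',\qquad b_2:=\theta b_1',\qquad
\Lambda:=-\frac{b_0}{V}+(b_1-b_2V)\log V .
\end{equation}
The functions $b_j\in C^{3-j}$ are real and independent of $c$.
On $I$ they satisfy $b_0U'=\rb$, $b_1U'=b_0'$, and $b_2U'=b_1'$.
The terms in $1/V$ and $\log V$ therefore cancel when we differentiate $\Lambda$, and
\begin{equation}\label{eq:Lambdaprime}
\Lambda'=\frac{\rb}{V^2}-b_2U'-b_2'\,V\log V\qquad\text{on }I .
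\end{equation}
This is the reason for the choice of $\Lambda$, which comes from integrating $\rb/V^2$ by parts.

Put $Y:=X-\Lambda p$, so that $Y'=X'-\Lambda'p-\Lambda p'$.
Wherever $V\ne0$, the differential equations in Equation~\eqref{eq:Xp} are equivalent to
\begin{equation}\label{eq:regular}
\begin{pmatrix}Y\\p\end{pmatrix}'=A\begin{pmatrix}Y\\p\end{pmatrix},\qquad
A:=\begin{pmatrix}0&\rb V^{-2}-\Lambda'-\rb a^{-2}\\0&0\end{pmatrix}
+\frac{k^2}{\rb}\begin{pmatrix}-V^2\Lambda&-V^2\Lambda^2\\V^2&V^2\Lambda\end{pmatrix}.
\end{equation}
Since $\Lambda=0$ at both ends of the air layer, $(Y,p)(\ha)=(0,1)$ and $Y(0)=X(0)$.

\begin{lemma}\label{lem:A}
The matrix $A$ extends continuously to $[0,\ha]\times\D_{r_1}$, and
\begin{equation}\label{eq:ALip}
\int_0^{\ha}|A(z;c)-A(z;\tilde c)|\dd z\le C|c-\tilde c|\qquad(c,\tilde c\in\D_{r_1}).
\end{equation}
\end{lemma}

\begin{proof}
Outside $I$ we have $|V|\ge r_1$, so $A$ is continuous and $\partial_cA$ is bounded.
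On $I$, use Equation~\eqref{eq:Lambdaprime} and $V\Lambda=-b_0+(b_1-b_2V)V\log V$.
They show that each entry of $A$ is a polynomial in $V$ and $V\log V$ whose coefficients are continuous functions of $z$ alone.
This proves continuity.
Since $\partial_c(V\log V)=-1-\log V$ and $|U-\Rec c|\le|V|\le C$, it also gives
\[
|\partial_cA|\le C\bigl(1+\bigl|\log|U-\Rec c|\bigr|\bigr)\qquad(z\in I,\ \Imc c>0).
\]
The substitution $t=U(z)$ on each interval of $I$ now yields $\int_0^{\ha}|\partial_cA|\dd z\le C$.
Integration along the segment from $c$ to $\tilde c$ proves Equation~\eqref{eq:ALip} for interior points of $\D_{r_1}$, and continuity extends it to the boundary.
\end{proof}

\subsection{The boundary value and the residue formula}

By Lemma~\ref{lem:A}, Equation~\eqref{eq:regular} has a unique $C^1$ solution $y=(Y,p)$ on $[0,\ha]$ with $y(\ha)=(0,1)$ for every $c\in\D_{r_1}$, including real $c$.
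We define $X:=Y+\Lambda p$ wherever $V\ne0$.
For $\Imc c>0$ this is the solution of Equation~\eqref{eq:Xp}.
We write $X^+$, $Y^+$, and $p^+$ for the functions at $c=c_r$, and an asterisk for complex conjugation.

\begin{theorem}\label{thm:limabs}
The functions $X(0;c)$ and $p(0;c)$ are Lipschitz on $\D_{r_1}$, and
\begin{equation}\label{eq:flux}
\Imc\bigl(p^+(0)X^+(0)^\ast\bigr)=\mathcal J,\qquad
\mathcal J:=-\pi\sum_{j=1}^m\frac{\rb(z_j)Q(z_j)}{|U'(z_j)|^3}\,|p^+(z_j)|^2 .
\end{equation}
If $X^+(0)\ne0$, and in particular if $\mathcal J\ne0$, then $\Za(k,\cdot)$ is Lipschitz on $\D_r$ for some $r>0$, and its boundary value satisfies
\begin{equation}\label{eq:residue}
\Imc\Za^+(k,c_r)=\mathcal J/|X^+(0)|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $y$ and $\tilde y$ solve linear systems with matrices $A$ and $\tilde A$ and the same value $(0,1)$ at $\ha$.
Gr\"onwall's inequality gives
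\begin{equation}\label{eq:gronwall}
\|y-\tilde y\|_{L^\infty}\le e^{\|A\|_{L^1}+\|\tilde A\|_{L^1}}\,\|A-\tilde A\|_{L^1}.
\end{equation}
The Lipschitz bounds follow from Lemma~\ref{lem:A} and $X(0)=Y(0)$.

Now take $c=c_r$ and drop the superscript $+$.
Away from the critical levels, $(X,p)$ solves the real system in Equation~\eqref{eq:Xp}, so
\[
(pX^\ast)'=\frac{k^2V^2}{\rb}|X|^2+\rb\Bigl(\frac1{V^2}-\frac1{a^2}\Bigr)|p|^2
\]
is real.
Thus the flux $\Imc(pX^\ast)$ is constant between critical levels, and it vanishes at $\ha$.
On the other hand, $\Imc\log V=-\pi\mathbf 1_{\{V<0\}}$, so
\[
\Imc(pX^\ast)=\Imc(pY^\ast)+\pi(b_1-b_2V)\,|p|^2\,\mathbf 1_{\{V<0\}} .
\]
Everything on the right is continuous except the indicator.
As $z$ decreases through $z_j$, the flux therefore increases by $\pi\operatorname{sgn}(U'(z_j))\,b_1(z_j)|p(z_j)|^2$.
On $I$ we have $b_1=(\rb/U')'/U'=-\rb Q/(U')^3$, and summing the jumps gives Equation~\eqref{eq:flux}.
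The last assertion follows from the definition of $\Za$.
\end{proof}

\begin{remark}
The vertical velocity is $w=\im k(VY+V\Lambda p)/\rb$.
At $c=c_r$ it equals $-\im kp^+(z_j)/U'(z_j)$ at $z_j$ and $-\im kc_rX^+(0)$ at the interface.
Hence $X^+(0)\ne0$ is the non-resonance condition of \cite{Li}, and Equation~\eqref{eq:residue} takes the form found there,
\[
\Imc\Za^+(k,c_r)=-\pi c_r^2\sum_{j=1}^m\frac{\rb(z_j)Q(z_j)}{|U'(z_j)|}\Bigl|\frac{w(z_j)}{w(0)}\Bigr|^2 .
\]
\end{remark}

\subsection{The pressure at the highest critical level}

To conclude that $\mathcal J\ne0$ we need one nonzero term in the sum.
This is the only step that uses subsonic flow.

\begin{lemma}\label{lem:top}
If $m\ge1$ and $|U-c_r|\le a$ on $[z_m,\ha]$, then $|p^+(z_m)|\ge1$.
\end{lemma}

\begin{proof}
On $(z_m,\ha]$ the pair $(X,p)=(X^+,p^+)$ solves a real system with real data, so it is real.
It satisfies
\[
(Xp)'=\frac{k^2V^2}{\rb}X^2+\rb\Bigl(\frac1{V^2}-\frac1{a^2}\Bigr)p^2\ge0,
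\qquad
(p^2)'=\frac{2k^2V^2}{\rb}\,Xp .
\]
Since $X(\ha)=0$, the first relation gives $Xp\le0$.
The second then gives $p^2\ge p(\ha)^2=1$, and $p$ is continuous at $z_m$.
\end{proof}

\section{The unstable root}\label{sec:instability}

We apply \S\ref{sec:critical} with $c_r=c_k$.
By Theorem~\ref{thm:limabs}, the condition $\mathcal J>0$ holds exactly when $X^+(0)\ne0$ and $\Imc\Za^+(k,c_k)>0$.
The next theorem therefore contains the general criterion of \cite[Theorem~6.4]{Li}.

\begin{theorem}\label{thm:main}
Suppose that $c_k$ is regular and that $\mathcal J>0$.
Then there are $\eps_0,r_0>0$ such that conclusions \textup{(i)--(iii)} of Theorem~\ref{thm:headline} hold for $0<\eps<\eps_0$.
The growth rate is
\[
k\Imc c_\eps=\eps\,\frac{\tanh(k\hw)}{2c_k}\,\frac{\mathcal J}{|X^+(0)|^2}+O(\eps^2).
\]
\end{theorem}

\begin{proof}
Set
\begin{equation}\label{eq:T}
T(c):=\frac{\Za(k,c)}{k\coth(k\hw)\,(c+c_k)},
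\end{equation}
so that $T(c_k)=c_1$ and $\Imc c_1>0$.
By Theorem~\ref{thm:limabs} there are $r_0\in(0,c_k)$ and $L>0$ such that, on $\D_{r_0}$,
\begin{equation}\label{eq:Tbounds}
X(0;c)\ne0,\qquad \Imc T>0,\qquad |T|\le L,\qquad |T(c)-T(\tilde c)|\le L|c-\tilde c| .
\end{equation}
On this set Equation~\eqref{eq:Delta} gives
\[
\Delta(c)=k\coth(k\hw)\,(c+c_k)\,X(0;c)\,\bigl[c-c_k-\eps T(c)\bigr],
\]
and only the bracket can vanish.

Let $\eps<\eps_0:=\min\{r_0,\tfrac12\}/L$.
The map $c\mapsto c_k+\eps T(c)$ sends the closed half-disc $\D_{r_0}$ into its interior, with Lipschitz constant at most $\tfrac12$.
Hence it has exactly one fixed point $c_\eps$, and this point is interior.
It is a simple zero of $\Delta$ because $|\eps T'(c_\eps)|\le\tfrac12$.
Moreover,
\[
|c_\eps-c_k-\eps c_1|=\eps|T(c_\eps)-T(c_k)|\le\eps L|c_\eps-c_k|\le L^2\eps^2 .
\]
This proves (ii), and Equation~\eqref{eq:residue} gives the growth rate.
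Proposition~\ref{prop:spectrum} and Theorem~\ref{thm:operator}(i) give (i) and (iii).
\end{proof}

\begin{corollary}\label{cor:sign}
Suppose that $c_k$ is regular, with critical levels $z_1<\dots<z_m$ and $m\ge1$.
If $Q(z_j)\le0$ for all $j$, $Q(z_m)<0$, and $|U-c_k|\le a$ on $[z_m,\ha]$, then the conclusions of Theorem~\ref{thm:main} hold.
\end{corollary}

\begin{proof}
Each critical level contributes a nonnegative amount to $\mathcal J$ in Equation~\eqref{eq:flux}.
The contribution of $z_m$ is positive by Lemma~\ref{lem:top}.
\end{proof}

\section{The low-Mach limit}\label{sec:lowmach}

Fix $U$, and consider atmospheres $(\rb_M,a_M)$ as in Hypothesis \ref{H1} with
\begin{equation}\label{eq:family}
\|\rb_M-1\|_{C^3}+\|a_M^{-2}\|_{C^0}\le CM^2 .
\end{equation}
This covers the family of \cite[\S7]{Li}, in which $a_M^2$ is $M^{-2}$ times a fixed positive $C^3$ function.
The value $M=0$ stands for $\rb=1$ and $a^{-2}=0$.
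In that case Equation~\eqref{eq:Xp} is Rayleigh's equation $(V^2X')'=k^2V^2X$, and \S\ref{sec:critical} and the fixed-point argument of \S\ref{sec:instability} apply with $Q=U''$.

\begin{theorem}\label{thm:lowmach}
Let $c_r$ be regular, with $X^+(0)\ne0$ at $M=0$.
Then there is $r_0>0$ such that $|\Za^M-\Za^0|\le CM^2$ on $\D_{r_0}$ for all small $M$.
If $c_r=c_k$ and $\mathcal J>0$ at $M=0$, then $\eps_0$ and $r_0$ in Theorem~\ref{thm:main} can be taken independent of small $M$, and
\[
|c_\eps(M)-c_\eps(0)|\le C\eps M^2
\]
with $C$ independent of $\eps$ and $M$.
\end{theorem}

\begin{proof}
The choices of $I$, $r_1$, and $\theta$ depend only on $U$ and $c_r$.
By Equation~\eqref{eq:family}, each of $\rb^{\pm1}$, $a^{-2}$, $b_j$, and $b_j'$ is uniformly within $CM^2$ of its value at $M=0$.
The description of the entries in the proof of Lemma~\ref{lem:A} then shows that $|A^M-A^0|\le CM^2$ and that the constant in Equation~\eqref{eq:ALip} is uniform in $M$.
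By Equation~\eqref{eq:gronwall}, $X(0;c)$ and $p(0;c)$ are uniformly Lipschitz in $c$ and lie within $CM^2$ of their values at $M=0$.
Choosing $r_0$ so that $X(0;c)\ne0$ on $\D_{r_0}$ at $M=0$ proves the first assertion.

For the second, choose $r_0$ so that also $\Imc T^0>0$ on $\D_{r_0}$.
Since $|T^M-T^0|\le CM^2$, Equation~\eqref{eq:Tbounds} holds with the same $r_0$ and a common $L$ for all small $M$.
Subtracting the two fixed-point equations gives $|c_\eps(M)-c_\eps(0)|\le C\eps M^2+\tfrac12|c_\eps(M)-c_\eps(0)|$.
\end{proof}

\appendix
\section{The operator as a closure and as a Fr\'echet derivative}\label{app}

This appendix proves Theorem~\ref{thm:operator}.

\subsection{Closedness and the core}

The second and third rows of Equation~\eqref{eq:L} can be solved for $q'$ and $w'$, and $q(0)$ is bounded by the $H^1$ norm of $q$.
The graph norm of $\Lop$ is therefore equivalent to
\begin{equation}\label{eq:graph}
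\|\UU\|_{\mathcal H_k}+\|w'\|_{L^2}+\|q'\|_{L^2}.
\end{equation}
The domain is complete in this norm, so $\Lop$ is closed.
For any given $\mathbf v\in\mathcal V_k$, the domain allows every $w$ in $v_z(0)(1-z/\ha)+C_c^\infty(0,\ha)$ and every $q\in H^1$.
Both sets are dense in $L^2$, so $\Lop$ is densely defined.

Since $a^{\pm2},P_S\in C^3$, the passage from $r$ to $q$ identifies $\mathfrak D_k$ with the $H^3$ states in $\mathcal D(\Lop)$.
By the calculation in \S\ref{subsec:operator}, it turns the evolution in Equation~\eqref{eq:lin} into $\Lop$.
It remains to approximate a given $\UU\in\mathcal D(\Lop)$ by smooth states in the domain.
Write each of $w$, $q$, and $v_z$ as an affine function plus an element of $H^1_0$, and approximate the latter in $H^1$ by functions in $C_c^\infty$.
This keeps all endpoint values.
Put $v_x=\im v_z'/k$, keep $\zeta$, and approximate $u$ and $s$ in $L^2$ by smooth functions.
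The resulting states lie in the domain and converge in the norm of Equation~\eqref{eq:graph}.
This proves Theorem~\ref{thm:operator}(i).

\subsection{The equations on fixed domains}\label{subsec:flat}

Let $\mathcal S_{\mathrm a}=\T\times(0,\ha)$ and $\mathcal S_{\mathrm w}=\T\times(-\hw,0)$, and let $\phi\in C_c^\infty(-\hw,\ha)$ equal $1$ near $0$.
If $J:=1+\phi'\eta>0$, the map $(x,z)\mapsto(x,z+\phi(z)\eta(x))$ takes these strips onto the two fluid domains.
Under pullback by this map, $\nabla$ and $\partial_t$ become
\[
\nabla^\eta:=\nabla-J^{-1}\nabla(\phi\eta)\,\partial_z
\qquad\text{and}\qquad
\partial_t-J^{-1}\phi\eta_t\,\partial_z .
\]
Let $f=(\rho_{\mathrm a},u_{\mathrm a},w_{\mathrm a},S_{\mathrm a};u_{\mathrm w},w_{\mathrm w},p_{\mathrm w})$ denote the pulled-back fields, and let $f_{\mathrm{ev}}$ be its first six components.
Write the right sides of Equation~\eqref{eq:euler} as $E(f,\nabla f)$, where $E$ acts pointwise and has no explicit dependence on position.
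With $K:=(w_{\mathrm a}-u_{\mathrm a}\eta_x)|_{z=0}$, the nonlinear problem becomes $\partial_t(f_{\mathrm{ev}},\eta)=\mathcal N_{\mathrm{dyn}}$ and $\mathcal N_{\mathrm{con}}=0$, where
\begin{align*}
\mathcal N_{\mathrm{dyn}}&:=\bigl(E(f,\nabla^\eta f)+J^{-1}\phi K\,\partial_zf_{\mathrm{ev}};\ K\bigr),\\
\mathcal N_{\mathrm{con}}&:=\bigl(\nabla^\eta\cdot\mathbf u_{\mathrm w};\ K-(w_{\mathrm w}-u_{\mathrm w}\eta_x)|_{z=0};\\
&\qquad\ (p_{\mathrm w}-P(\rho_{\mathrm a},S_{\mathrm a}))|_{z=0}-\sigma\kappa(\eta);\ w_{\mathrm a}|_{z=\ha};\ w_{\mathrm w}|_{z=-\hw}\bigr).
\end{align*}
The residual is $\mathcal N:=(\mathcal N_{\mathrm{dyn}},\mathcal N_{\mathrm{con}})$.
Its spaces are
\begin{align*}
\mathbb X&:=H^3(\mathcal S_{\mathrm a})^4\times H^3(\mathcal S_{\mathrm w})^3\times H^4(\T),\\
\mathbb Y&:=\bigl[H^2(\mathcal S_{\mathrm a})^4\times H^2(\mathcal S_{\mathrm w})^2\times H^{5/2}(\T)\bigr]
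\times\bigl[H^2(\mathcal S_{\mathrm w})\times H^{5/2}(\T)\times H^2(\T)\times H^{5/2}(\T)^2\bigr].
\end{align*}
Its domain is the open set $\mathcal O\subset\mathbb X$ on which $J>0$ and $(\rho_{\mathrm a},S_{\mathrm a})$ takes values in $\mathscr U$, up to the boundary of the strips.

We use the following standard facts \cite{AF}.
On a strip or on $\T$, the spaces $H^2$ and $H^3$ are Banach algebras that embed in $C^0$, and $H^{5/2}(\T)$ is a Banach algebra.
The trace on a boundary line is bounded from $H^3$ to $H^{5/2}(\T)$.

Let $G$ be a $C^3$ function, and let $\varphi$ range over a bounded subset of $H^3$, with values in a fixed compact subset of the domain of $G$.
Then $\varphi$ and $\nabla\varphi$ are uniformly bounded.
In a derivative of $G(\varphi)$ of order at most three, each term contains at most one derivative of $\varphi$ of order higher than one.
Hence $G(\varphi)$ is bounded in $H^3$.
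If $G\in C^5$, we apply this to $G''$ in Taylor's formula and obtain, for small $h\in H^3$,
\[
\|G(\varphi+h)-G(\varphi)-G'(\varphi)h\|_{H^3}\le C\|h\|_{H^3}^2,\qquad
\|G'(\varphi+h)-G'(\varphi)\|_{H^3}\le C\|h\|_{H^3}.
\]
It follows that $P(\rho_{\mathrm a},S_{\mathrm a})$, $1/\rho_{\mathrm a}$, $1/J$, and $(1+\eta_x^2)^{-3/2}$ are $C^1$ maps from $\mathcal O$ into $H^3$.
Every component of $\mathcal N$ is built from these maps and the unknowns by bounded linear operations and by products in the algebras above.
The linear operations are differentiation, traces, multiplication by $\phi$ or $\phi'$, and extension of a function of $x$ to a strip.
Thus $\mathcal N:\mathcal O\to\mathbb Y$ is $C^1$.

\subsection{The derivative in terms of the good unknown}

Let $f_0(z)$ be the base state, so that $f_0'=(\rho_0',U',0,0;0,0,-\rhow g)\in C^3$.
For $\dot f=(r,u,w,s;v_x,v_z,\qw)$ define
\[
\mathcal T(\dot f,\zeta):=(\dot f+\phi\zeta f_0',\ \zeta).
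\]
This is a bounded invertible map of $\mathbb X$, and $(\dot f,\zeta)$ is the \emph{good unknown}.
Let $\delta$ denote the derivative at $(f_0,0)$ in the direction $\mathcal T(\dot f,\zeta)$.
Since $H^2\subset C^0$, it can be computed pointwise.
We have
\[
\delta f=\dot f+\phi\zeta\,\partial_zf_0,\qquad
\delta(\nabla^\eta f)=\nabla\delta f-\nabla(\phi\zeta)f_0'=\nabla\dot f+\phi\zeta\,\partial_z\nabla f_0 ,
\]
so the chain rule gives
\[
\delta\bigl[E(f,\nabla^\eta f)\bigr]=\mathrm dE(f_0,\nabla f_0)[\dot f,\nabla\dot f]+\phi\zeta\,\partial_z\bigl[E(f_0,\nabla f_0)\bigr].
\]
The last term vanishes because the base state is steady.
The first is the right side of Equation~\eqref{eq:lin} for $(r,u,w,s,\mathbf v)$, by direct differentiation of Equation~\eqref{eq:euler} and $\partial_zP(\rho_0,S_\ast)=-g\rho_0$.
At the base state $K=0$, and $\delta K=w|_{z=0}$ because $U(0)=0$.
Therefore
\[
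\delta\mathcal N_{\mathrm{dyn}}=\bigl(\mathrm dE(f_0,\nabla f_0)[\dot f,\nabla\dot f]+\phi\,w|_{z=0}\,f_{0,\mathrm{ev}}';\ w|_{z=0}\bigr).
\]
This is the image under $\mathcal T$, restricted to the components with time derivatives, of the right side of Equation~\eqref{eq:lin}.

For the constraints, $\delta(\nabla^\eta\cdot\mathbf u_{\mathrm w})=\nabla\cdot\mathbf v$ because the base water velocity is zero.
The kinematic and boundary components vary by $(w-v_z)|_{z=0}$, $w|_{z=\ha}$, and $v_z|_{z=-\hw}$.
At $z=0$, where $\phi=1$,
\[
\delta p_{\mathrm w}=\qw-\rhow g\zeta,\qquad
\delta P=q+a^2\rho_0'\zeta=q-\rho_0(0)g\zeta,\qquad
\delta\kappa=-\zeta_{xx}.
\]
Hence $\delta\mathcal N_{\mathrm{con}}$ consists of the left sides of Equation~\eqref{eq:con}.
Since $\mathcal T$ is invertible and independent of time, it carries the system in Equations~\eqref{eq:lin} and \eqref{eq:con} exactly onto the linearization of the problem on fixed domains.
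This proves Theorem~\ref{thm:operator}(ii).\qed

\end{document}
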